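# The perverse homotopy heart, by gluing cycle complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Déglise–Feld–Jin description of the perverse homotopy heart by Milnor–Witt cycle modules. Rost–Schmid complexes are perverse sheaves for a perversity pulled back from the base. Their pullback maps therefore have no higher homotopies, and can be built locally, one divisor at a time. The proof also removes the hypotheses of resolution of singularities and homotopical compatibility.

## 1. Introduction

Let $S$ be a noetherian scheme of finite dimension with a dimension function $\delta$. As in [BD], we take $S$ excellent (see Remark 11). Let $\Lambda$ be a commutative ring and let $\mathcal T(S)=D_{\mathbb A^1}(S,\Lambda)$ be the stable $\mathbb A^1$-derived category. The nonnegative part $\mathcal T_{\ge0}$ of the $\delta$-homotopy t-structure is generated under colimits and extensions by
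$$p_!\mathbf 1_X(q)[q+\delta(X)],\qquad p:X\to S\text{ separated of finite type},\quad q\in\mathbb Z .$$
Let $\mathrm{MW}_S$ be the category of $\Lambda$-linear homological Milnor–Witt cycle modules over $S$, recalled in §2.

**Theorem.**

1. *Zeroth fibre homology is an additive functor $\mathcal R:\mathcal T(S)\to\mathrm{MW}_S$. There is an additive functor $\mathbf H:\mathrm{MW}_S\to\mathcal T(S)$ such that $\mathbf HM$ represents the Rost–Schmid complexes of $M$, and $\mathcal R\mathbf H\cong\mathrm{id}$.*
2. *These functors restrict to inverse equivalences $\mathrm{MW}_S\simeq\mathcal T(S)^\heartsuit$.*

### Previous results

Over a perfect field the description of the heart is due to Déglise [De] for motives and to Feld [Fe] in the Milnor–Witt case. Ayoub introduced the perverse homotopy t-structure [Ay] and conjectured the relative statement for motives. Bondarko and Déglise [BD] showed that fibre homology detects the t-structure, under two hypotheses called (Resol) and homotopical compatibility. Their examples require rational coefficients, or a base over a field with the exponential characteristic inverted.

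The Theorem, with those two hypotheses in part 2, is the main theorem of Déglise, Feld and Jin [DFJ1]. Their argument for part 2 rests on a theory of sheaves with specializations, which they sketch. In [DFJ2] they propose instead to model motivic spectra on the site of smooth morphisms.

Both papers construct pullbacks by deformation to the normal cone. To make these strictly functorial, [DFJ1] passes to $\operatorname{colim}_n C(X\times\mathbb A^n)$ and inverts pullback along vector bundles, and [DFJ2] reuses this step. However, that pullback is only a quasi-isomorphism: its image misses the nonzero chains supported on the zero section. So a coherence problem remains, already in part 1.

The later preprint [DFJ3] describes the computation of the heart as an ongoing project, and [DFJ4] is devoted to homotopy coherent Gysin maps. I have not seen the full text of these two, and my comparisons are with [DFJ1, DFJ2].

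### What is new

* The coherence problem disappears, because the relevant mapping spaces are sets (§5). No deformation space, strictification, new site or moving lemma is needed to construct $\mathbf H$.
* Part 2 holds without (Resol), without homotopical compatibility, and without inverting any prime (§8). For example, it holds for $S=\operatorname{Spec}\mathbb Z$ and $\Lambda=\mathbb Z$.

Both points come from one relative Gersten lemma (§4).

The outside inputs are the six operations with their fundamental classes, Morel's results and Gabber's presentation lemma over fields, and standard category theory. They are stated where used. No theorem of [BD], [De], [Fe] or [DFJ1]–[DFJ4] is used.

## 2. Cycle complexes

### Conventions

Schemes are separated and essentially of finite type over $S$. Smooth schemes are of finite type. Degrees are homological.

For $x$ over $s\in S$, put $\delta(x)=\delta(s)+\operatorname{trdeg}(\kappa(x)/\kappa(s))$. If $X$ is smooth of relative dimension $d$, put
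$$\ell(x)=\delta(x)-d .$$
Thus $\ell(x)\le\delta(s)$, with equality exactly at the generic points of the fibre $X_s$.

For an lci map $g$, let $\tau_g$ be the virtual bundle of its cotangent complex and let $\omega_g=\det\tau_g$. For smooth $X/S$ write $\tau_X,\omega_X$. An integer also denotes a trivial virtual bundle. Relative forms are written first. If $Z=V(t)$ is a Cartier divisor, a generator $\omega$ of $\omega_Z$ corresponds to the generator $dt\wedge\omega$ of $\omega_X|_Z$.

Let $\mathcal D(X)$ be the ∞-category of $D(\Lambda)$-valued Nisnevich sheaves on étale $X$-schemes. For $K\in\mathcal D(X)$ and a closed subset $Z$ with open complement $j$, put $\Gamma_ZK=\operatorname{fib}(K\to j_*j^*K)$. Write $K_x$ for the Nisnevich stalk, and put
$$\Gamma_xK=\operatorname*{colim}_{U\ni x\text{ open}}(\Gamma_{\overline{\{x\}}}K)(U).$$

The ring $K^{MW}_*(F)$ is generated by symbols $[u]$ of degree $1$ and a central element $\eta$ of degree $-1$. The elements $\langle u\rangle=1+\eta[u]$ are central, multiplicative in $u$, and of square $1$. We have $[uv]=[u]+\langle u\rangle[v]$ and $[u][v]=-\langle-1\rangle[v][u]$ [Mo2, §3.1].

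### The definition

Call a one-dimensional local domain a *trait*. An *MW-module* $M$ assigns a graded $K^{MW}_*(F)\otimes\Lambda$-module $M_*(F)$ to each field $F$ over $S$. It comes with $\Lambda$-linear maps:

* $\operatorname{res}_\nu:M_n(F)\to M_n(F')$ for each extension $F'/F$ and generator $\nu$ of $\omega_{F'/F}$, with $\operatorname{res}_{u\nu}=\langle u\rangle\operatorname{res}_\nu$;
* $\operatorname{cor}:M_n(F')\to M_n(F)$ for each finite extension;
* $\partial_{\mathcal O}:M_n(\operatorname{Frac}\mathcal O)\to M_{n-1}(\kappa)$ for each trait $\mathcal O$ with residue field $\kappa$.

These satisfy the following rules.

* **(R1a,b)** res and cor are functorial.
* **(R1c)** For $F'/F$ finite and $L/F$ separable, $\operatorname{res}_\nu\operatorname{cor}=\sum\operatorname{cor}\operatorname{res}_\nu$, summed over the points of $F'\otimes_FL$.
* **(R2a)** $\operatorname{res}_\nu(a\rho)=\langle-1\rangle^{mr}a\operatorname{res}_\nu\rho$ for $a\in K^{MW}_m(F)$ and $r=\operatorname{trdeg}F'/F$.
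* **(R2b,c)** cor is $K_*^{MW}(F)$-linear, and $\operatorname{cor}(b\operatorname{res}_\nu\rho)=\operatorname{Tr}(b\otimes\nu)\rho$, where Tr is the transfer of $K^{MW}$.
* **(R3a)** $\partial_{\mathcal O'}\operatorname{res}_\nu=\operatorname{res}_{\bar\nu}\partial_{\mathcal O}$ for an extension of discrete valuation rings of ramification index $1$ and a generator $\nu$ of $\omega_{\mathcal O'/\mathcal O}$.
* **(R3b)** $\partial_{\mathcal O}\operatorname{cor}=\sum_{\mathfrak m}\operatorname{cor}\partial_{A_{\mathfrak m}}$ for a finite extension of domains $\mathcal O\subset A$, summed over the maximal ideals of $A$.
* **(R3c,d)** Let $\mathcal O\supset F$ be a discrete valuation ring with uniformizer $\pi$, and let $\nu$ be a generator of $\omega_{\mathcal O/F}$ reducing to $d\pi\wedge\bar\nu$. Then $\partial\operatorname{res}_\nu=0$ and $\partial[\pi]\operatorname{res}_\nu=\operatorname{res}_{\bar\nu}$.
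* **(R3e)** $\partial[u]=-[\bar u]\partial$ for $u\in\mathcal O^\times$, and $\partial\eta=-\eta\partial$.

For points $x,y$ of a scheme, let $\partial^x_y$ be the residue of $\mathcal O_{\overline{\{x\}},y}$ if this ring is a trait, and $0$ otherwise. The last two axioms are:

* **(FD)** For each $\rho$, almost all $\partial^x_y\rho$ vanish.
* **(C)** The map $d=(\partial^x_y)$ satisfies $d^2=0$.

This is the definition of [DFJ1], with two points made explicit.

First, $\omega_{F'/F}$ is a graded line of degree $r$, which gives the Koszul sign in (R2a). The sign is forced: compute $\partial([t]\operatorname{res}_{dt}([u]\rho))$ by (R3d) and by (R3e). Omitting it would make $\langle-1\rangle$ act trivially on every module.

Second, (R3b) and (R3e) are imposed for all traits. This amounts to the rules for valuations together with the formula computing $\partial_{\mathcal O}$ on the normalization. That formula is needed in [DFJ1] for proper pushforward to be a chain map.

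### The complex

For an $F$-line $L$, put $M(F,L)=M(F)\otimes_{\mathbb Z[F^\times]}\mathbb Z[L\setminus0]$, where $u$ acts by $\langle u\rangle$. For a virtual bundle $v$ on $X$, put
$$C(X,v)_i=\bigoplus_{\delta(x)=i+\operatorname{rk}v}M_i(\kappa(x),\det v).$$
The differential is $d$, computed with local generators of $\det v$. It is well defined because $\partial\langle u\rangle=\langle\bar u\rangle\partial$.

For closed $Z\subset X$ with complement $U$ there is an exact sequence
$$0\to C(Z,v)\to C(X,v)\xrightarrow{j^*}C(U,v)\to0 .$$
Write $\partial$ for the component of $d$ from $U$ to $Z$. A unit $u$ on $X$ gives a map $[u]:C(X,v)_i\to C(X,-1+v)_{i+1}$. Both $\partial$ and $[u]$ anticommute with $d$.

For smooth $g:Y\to X$, define $g^*:C(X,v)\to C(Y,\tau_g+v)$ by sending $\rho\otimes l$ at $x$ to $\operatorname{res}_\nu\rho\otimes(\nu\wedge l)$ at each generic point of $Y_x$. This is functorial by (R1a). The next two lemmas adapt arguments of Rost [Ro].

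**Lemma 1.** *The map $g^*$ is a chain map.*

*Proof.* We may assume that $X$ is integral, that $\det v$ is trivial, and that $\rho$ lies at the generic point. We compare $dg^*\rho$ and $g^*d\rho$ at a point $y$ of codimension one. If $y$ is in the generic fibre, both vanish, by (R3c).

Otherwise $y$ is generic in the fibre over a point $x$ of codimension one. Let $\tilde X$ be the normalization. Then $Y\times_X\tilde X$ is the normalization of $Y$. Rules (R3b), (R3a), (R1c) and (R3b) give, in turn,
$$\partial_y\operatorname{res}\rho=\sum_{\tilde y\mid y}\operatorname{cor}\partial_{\tilde y}\operatorname{res}\rho=\sum_{\tilde y\mid y}\operatorname{cor}\operatorname{res}\partial_{\tilde x}\rho=\sum_{\tilde x\mid x}\operatorname{res}\operatorname{cor}\partial_{\tilde x}\rho=\operatorname{res}\partial_x\rho.\qquad∎$$

**Lemma 2.** *For $\rho\in M(F(t))$ we have $\sum_{P\in\mathbb P^1_F}\operatorname{cor}\partial_P\rho=0$. The sequence*
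$$0\to M(F)\xrightarrow{\operatorname{res}_{dt}}M(F(t))\xrightarrow{d}\bigoplus_{P\in\mathbb A^1_F}M(\kappa(P))\to0\tag{1}$$
*is exact. Here $P$ runs over closed points. Pullback along $\mathbb A^1_X\to X$ is a quasi-isomorphism.*

*Proof. Reciprocity.* Put $t=y/x$, giving a smooth map $\mathbb A^2_F\setminus0\to\mathbb P^1_F$. Let $\alpha=[x]\operatorname{res}_{dx}\rho\in M(F(x,y))$. By Lemma 1 and (R3e), its only residues on $x\ne0$ are the elements $-[x]\operatorname{res}_{dx}\partial_P\rho$ along the fibres over $P\ne\infty$.

Since $[x]=[t^{-1}]+\langle t\rangle[y]$ and $\operatorname{res}_{dx}=\langle t\rangle\operatorname{res}_{dy}$, we can also write $\alpha=[y]\operatorname{res}_{dy}\rho+\operatorname{res}_{dy}\rho'$. So the residue along $x=0$ is $-[y]\operatorname{res}_{dy}\partial_\infty\rho+\operatorname{res}_{dy}\partial_\infty\rho'$.

The closure of the fibre over $P$ has normalization $\mathbb A^1_{\kappa(P)}$. By (R3b–d), it contributes $-\operatorname{cor}\partial_P\rho$ to $d^2\alpha$ at the origin. Now use (C).

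*Exactness.* The map $\partial_0[t]$ is left inverse to $\operatorname{res}_{dt}$. Given $\beta\in M(\kappa(P))$, let $a\in\kappa(P)$ be the class of $t$. Then $\operatorname{cor}_{\kappa(P)(t)/F(t)}([t-a]\operatorname{res}_{dt}\beta)$ has boundary $\beta$, so $d$ is onto.

Suppose $\rho\in M(F(s))$ has no residue on $\mathbb A^1_F$. Apply reciprocity over $F(t)$ to $[t-s]\operatorname{res}_{dt}\rho$. Its only finite residue is at $s=t$, and it is $\rho$ with $s$ renamed $t$. At infinity, $t-s$ and $-s$ differ by a unit with value $1$. So the residue there is
$$\partial_\infty[-s]\operatorname{res}_{dt}\rho=\operatorname{res}_{dt}\big(\langle-1\rangle\partial_\infty[-s]\rho\big).$$
Hence $\rho$ comes from $M(F)$.

For the last assertion, filter both complexes by the value of $\delta$ on $X$ and apply (1) to the graded pieces. ∎

### Specialization

For smooth $X$, let $C^n_X$ be the presheaf $U\mapsto C(U,\tau_U-n)$ on étale $X$-schemes. It satisfies Nisnevich excision by the localization sequence, so it lies in $\mathcal D(X)$. The point $x$ contributes in degree $\ell(x)+n$.

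Let $t:X\to\mathbb A^1_S$ be smooth along $i:Z=V(t)\hookrightarrow X$. Define a chain map
$$s_t=\iota_t\,\partial\,[t]\,j^*:C^n_X\to i_*C^n_Z,\qquad\iota_t(\rho\otimes dt\wedge\omega)=\rho\otimes\omega .$$

**Lemma 3.** *The following equalities and chain homotopies are natural on étale $X$-schemes.*

* (a) *$s_{t\circ g}\,g^*=g_Z^*s_t$ for smooth $g:X'\to X$.*
* (b) *$s_tp^*=(p|_Z)^*$ if $p:X\to Y$ and $p|_Z$ are smooth maps of smooth $S$-schemes.*
* (c) *$s_{ut}\simeq s_t$ for a unit $u$.*
* (d) *$s_{t_2}s_{t_1}\simeq s_{t_1}s_{t_2}$ if $(t_1,t_2):X\to\mathbb A^2_S$ is smooth.*

*Proof.* (a) By Lemma 1, $g^*$ commutes with $\partial$. Let $r$ be the relative dimension. Moving $g^*$ past $[t]$ costs $\langle-1\rangle^r$, and so does moving $\nu$ past $dt$.

(b) For a chain at $y\in Y$, both sides lie at the generic points of $Z_y$. There the equality is (R3d).

(c) We have $\iota_{ut}=\langle u\rangle\iota_t$ and $[ut]=[u]+\langle u\rangle[t]$. Hence $s_{ut}=s_t-\iota_{ut}[u]\partial j^*$. The projection onto the summands lying on $Z$ is a null-homotopy of $\partial j^*$.

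(d) With evident notation, $s_{t_2}s_{t_1}=-\iota_2\iota_1\partial_2\partial_1[t_2][t_1]j^*$. We have
$$\iota_1\iota_2=\langle-1\rangle\iota_2\iota_1,\qquad[t_1][t_2]=-\langle-1\rangle[t_2][t_1].$$
Let $h$ be the component of $d$ from $\{t_1t_2\ne0\}$ to $V(t_1,t_2)$. Then $d^2=0$ gives $\partial_1\partial_2+\partial_2\partial_1+dh+hd=0$. The three signs cancel. ∎

Finally, let $z$ be the coordinate on $\mathbb A^1$. The rule $\rho\otimes\omega\mapsto\rho\otimes\omega\wedge dz$ defines an isomorphism
$$\sigma:C^n_X\xrightarrow{\ \sim\ }\mathrm{pr}_*\Gamma_{X\times0}C^{n+1}_{X\times\mathbb A^1}.$$
It commutes with $g^*$ and $s_t$, since these add or remove forms on the left.

## 3. The Rost transform

Put $T=\mathbb A^1/\mathbb G_m$. For $E\in\mathcal T(S)$ and $n\in\mathbb Z$, put $E^n(X)=\operatorname{map}(\Sigma^\infty X_+\otimes T^{-n},E)\in D(\Lambda)$. This identifies $\mathcal T(S)$ with the ∞-category of sequences of $\mathbb A^1$-invariant Nisnevich sheaves on $\mathrm{Sm}_S$ equipped with bonding equivalences [Rob, Cor. 2.22]
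$$E^n(X)\simeq\operatorname{fib}\big(E^{n+1}(X\times\mathbb A^1)\to E^{n+1}(X\times\mathbb G_m)\big).$$
Write $E^n_X\in\mathcal D(X)$ for the restriction of $E^n$.

For $p:X\to S$ of finite type, put $B(X,v)=\operatorname{map}(\operatorname{Th}(v),p^!E)$. We use the following facts from the six operations [Ay, CD] and from [DJK, §2, Thms. 3.3.2 and 4.2.1, Prop. 4.2.2].

* **(B1)** $B(-,v)$ is a Nisnevich sheaf on $X$ and is covariant for finite maps. It has localization triangles $B(Z,v)\to B(X,v)\to B(X\setminus Z,v)$, compatible with finite maps.
* **(B2)** A smoothable lci map $g:Y\to X$ has a fundamental class $\operatorname{Th}(\tau_g)\to g^!\mathbf 1$, compatible with composition and Tor-independent base change. Multiplication by it gives $g^!:B(X,v)\to B(Y,\tau_g+v)$. This commutes with finite pushforward in Tor-independent squares, and with localization if $g$ is flat.
* **(B3)** For smooth $X$, purity gives $E^n(X)=B(X,\tau_X-n)$, and ordinary pullback becomes $g^!$. Normalizing $T\otimes T^{-n-1}\simeq T^{-n}$ by purity, the bonding map becomes pushforward along the zero section.

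We also use Morel's ring homomorphism $K^{MW}_*(F)\to\bigoplus_m[T^{-m}[m],\mathbf 1]_F$ ([Mo1, §6], [Mo2, Cor. 1.25]). Under it, $\eta$ comes from $\mathbb Z$, the symbol $[u]$ is pulled back from a class $[t]$ on $\mathbb G_{m,\mathbb Z}$, and $\langle u\rangle$ is the automorphism of $T$ given by scaling by $u$. Normalize $(\mathbb G_m,1)\simeq T[-1]$ so that $\partial[t]$ is the fundamental class of $0\subset\mathbb A^1$.

By base change, $\partial[t]$ is then the fundamental class of any Cartier divisor $i:V(t)\hookrightarrow X$. Tensoring the localization triangle of $\mathbf 1_X$ with $p^!E$ gives an identity of maps in $\mathcal D(X)$:
$$i^!=\partial\circ[t]\circ j^*.\tag{2}$$

Extend $B$ to fields and semilocal rings by taking colimits over open subsets of a model. Define
$$(\mathcal RE)_i(F)=H_iB(F,\delta(F)-i),\qquad\mathcal R_pE=\mathcal R(E[-p]).$$
This is the fibre homology of [BD] and the Rost transform of [DFJ1]. Call $E$ *pure* if $\mathcal R_pE=0$ for all $p\ne0$.

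Over a field, a trivialization of $v$ is the same as a generator of $\det v$, and rescaling it by $u$ acts by $\langle u\rangle$. Hence $H_iB(F,v)=(\mathcal RE)_i(F,\det v)$ when $\operatorname{rk}v=\delta(F)-i$. In particular, for a point $x$ of a smooth $X$,
$$H_{i+p}\Gamma_xE^n_X=(\mathcal R_pE)_i(\kappa(x),\omega_X),\qquad i=\ell(x)+n.\tag{3}$$

We will use the finite niveau filtration
$$\mathrm{Fil}_iB(X,v)=\operatorname*{colim}_{\delta(Z)\le i+\operatorname{rk}v}B(Z,v),\qquad\mathrm{gr}_i=\bigoplus_{\delta(x)=i+\operatorname{rk}v}B(\kappa(x),v).\tag{4}$$
It shows that $E=0$ if all $\mathcal R_pE$ vanish.

**Proposition 4.** *$M=\mathcal RE$ is an MW-module, naturally in $E$.*

*Proof.* Define res by (B2), cor by pushforward and $\partial$ by localization. Let $K^{MW}$ act by left multiplication.

Rules (R1a–c), (R3a) and (R3b) are the compatibilities in (B1) and (B2). Rule (R2b) is the projection formula, and (R3e) is the Leibniz rule for a boundary map. Rule (R2a) holds because the symmetry of $T^r\otimes T^{-m}$ is $\langle-1\rangle^{mr}$. In (R3c,d), res factors through $B(\mathcal O,-)$, so these rules follow from $\partial j^*=0$ and (2).

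The $(x,y)$-component of the boundary $H_i\mathrm{gr}_i\to H_{i-1}\mathrm{gr}_{i-1}$ is $\partial^x_y$, as one sees by passing to $\overline{\{x\}}$ and localizing at $y$. This gives (FD) and (C).

Rule (R2c) remains. Lemmas 1 and 2 did not use it, so they apply to $M$. By transitivity assume $F'=\kappa(P)$ with $P\in\mathbb A^1_F$. For $c\in K_{m+1}^{MW}(F(t))$ and $Q\in\mathbb P^1_F$, in the notation of (R3d),
$$\partial_Q(c\operatorname{res}_\nu\rho)=\langle-1\rangle^m\,\partial^\pi_Q(c)\operatorname{res}_{\bar\nu}\rho .$$
Here $\partial_Q^\pi$ is Morel's residue. The formula follows from (R3c–e) on the additive generators $w$ and $[\pi]w$, where $w$ is a monomial in $\eta$ and symbols of units.

Morel defines the transfer of a twisted element at $P$ by choosing $c\otimes dt$ with that element as its only residue on $\mathbb A^1$, and taking minus the residue at infinity [Mo2, §§4.2, 5.1]. So (R2c) is reciprocity for $c\operatorname{res}_{dt}\rho$. ∎

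**Proposition 5.** *Let $E$ be pure and $M=\mathcal RE$. There are isomorphisms $E^n_X\cong C^n_X$ in the homotopy category of $\mathcal D(X)$, natural in $E$. They carry smooth pullback to $g^*$, restriction to a smooth divisor $V(t)$ to $s_t$, and the bonding map to $\sigma$.*

*Proof.* As in [DFJ1], we use Beilinson's lemma ([BBD, 3.1.8], [BMS, Thm. 5.4]). It says that finitely filtered objects of $D(\Lambda)$ with $\mathrm{gr}_i$ concentrated in degree $i$ form an ordinary category. This category is equivalent to that of bounded complexes, by the stupid filtration.

Applied to (4), the lemma identifies $B(-,v)$ with $C(-,v)$ as presheaves, compatibly with filtered maps. Smooth pullback, closed pushforward and multiplication by $[t]$ are filtered, the last with a shift. On graded pieces they are the maps of §2. Boundary maps correspond because the triangle $\Gamma_ZK\to K\to j_*j^*K$ is natural in $K$. Now apply (2) and (B3). ∎

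## 4. A relative Gersten lemma

Effacing supports that contain no component of the fibre is an idea of Gillet and Levine [GL]. For Nisnevich versions see [SS, DKY]. Lifting a presentation from the fibre is also the method of [BK, §2].

We need only the following form of Gabber's lemma ([CHK, Thm. 3.1.1], and [HK, Thm. 1.1] for finite fields).

> Let $Y$ be smooth of dimension $d$ over a field, let $Z\subset Y$ be closed and nowhere dense, and let $x\in Z$. Near $x$ there is an étale map $\phi=(t,\psi):Y\to\mathbb A^1\times\mathbb A^{d-1}$ such that $\psi|_Z$ is quasi-finite and $\phi|_Z$ is an immersion.

**Lemma 6.** *Let $K=C^n$ for an MW-module, or let $K=E^n$ where $\mathcal R_pE=0$ for $p<0$. Let $x$ be a point over $s$ of a smooth scheme $X$.*

* (a) *The stalk $K_x$ lies in degrees $\ge\delta(s)+n$.*
* (b) *If $\Gamma_zK=0$ for all points $z$ over $s$ of smooth schemes, then $K_x$ lies in degrees $>\delta(s)+n$.*

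*Proof.* Let $\alpha\in H_iK(X)$, where $i<\delta(s)+n$ in case (a) and $i\le\delta(s)+n$ in case (b). Since $X$ is arbitrary, it suffices to kill $\alpha$ on a Nisnevich neighbourhood of $x$.

*The support.* Choose a maximal open set $U$ on which $\alpha$ vanishes, and put $Z=X\setminus U$. Lift $\alpha$ to a class with support in $Z$. If $z$ is a generic point of $Z$, then $H_i\Gamma_zK\ne0$, since otherwise excision would let us enlarge $U$.

Now $\Gamma_zK$ lies in degrees $\ge\ell(z)+n$, by construction or by (3). So $\ell+n\le i$ on $Z$, with strict inequality at nongeneric points. A generic point of $X_s$ has $\ell=\delta(s)$, so in either case it is not in $Z$. Thus $Z_s$ is nowhere dense in $X_s$. We may assume $x\in Z$.

*The presentation.* Apply Gabber's lemma to $(X_s,Z_s,x)$ and lift the coordinates to $X$. Near $x$ we get an étale map $\phi=(t,\psi):X\to\mathbb A^1\times\mathbb A_S^{d-1}$. The map $\psi|_Z$ is quasi-finite at $x$, and $\kappa(\phi(x))=\kappa(x)$.

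Base change to the henselization $V$ of $\mathbb A^{d-1}_S$ at $\psi(x)$. The component $Z'$ of $Z_V$ through $x$ is local and finite over $V$. Delete the other components from $X_V$.

The map $Z'\to\mathbb A^1_V$ is finite and unramified, with trivial residue extension at the closed point. By Nakayama's lemma it is a closed immersion. Since $\phi$ is étale, $Z'$ is open and closed in $\phi^{-1}\phi(Z')$. Delete the rest of that preimage as well.

Now spread out. We obtain a smooth $V$, a closed $Z'\subset\mathbb A^1_V$ finite over $V$, and a Nisnevich neighbourhood $X'$ of $x$. There is an étale map $X'\to\mathbb A^1_V$ that is an isomorphism over $Z'$, and $\alpha|_{X'}$ is supported on $Z'$.

*The vanishing.* By excision, $\alpha|_{X'}$ comes from a class on $\mathbb A^1_V$ that vanishes off $Z'$. By homotopy invariance that class is the pullback of some $\gamma\in H_iK(V)$.

The set $Z'$ is closed in $\mathbb P^1_V$ and misses infinity. By Lemma 3(b), or by (2), the operator $\partial_\infty[1/t]$ recovers $\gamma$ from its pullback to $\mathbb G_{m,V}\setminus Z'$. That pullback is zero, so $\gamma=0$. ∎

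## 5. Gluing

For smooth $X$, call $K\in\mathcal D(X)$ *$n$-perverse* if it satisfies:

* **(P1)** At each point over $s$ of an étale $X$-scheme, the stalk lies in degrees $\ge\delta(s)+n$.
* **(P2)** For each closed $W\subset S$, the sheaf $\Gamma_{X_W}K$ takes values in degrees $\le\delta(W)+n$.

The complex $C^n_X$ is $n$-perverse. Indeed, (P1) is Lemma 6(a), and (P2) holds because $\ell(x)\le\delta(s)$.

**Lemma 7.** *Let $f:Y\to X$ be any map of smooth $S$-schemes. If $K\in\mathcal D(X)$ and $L\in\mathcal D(Y)$ are $n$-perverse, the space $\operatorname{Map}(K,f_*L)$ is discrete. Consequently, maps $K\to f_*L$ in the homotopy category can be constructed and compared Zariski-locally on $Y$.*

*Proof.* The sheaf $L'=f_*L$ satisfies (P2), because $f$ is a map over $S$. By (P1) and (P2), $K$ is bounded. So it suffices to show that $\operatorname{Map}(Q[i],L')$ is discrete for each homology sheaf $Q=\mathcal H_iK$.

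Let $q\in Q(U)$, and let $Z$ be the complement of the largest open set on which $q$ vanishes. The germ of $q$ at a generic point $z$ of $Z$ is nonzero. Otherwise $q$ would vanish on a Nisnevich neighbourhood of $z$, and this neighbourhood together with $U\setminus Z$ covers an open set containing $z$.

By (P1), $Z$ therefore lies over a closed $W\subset S$ with $\delta(W)+n\le i$. Thus $Q$ is a filtered union of subsheaves $Q_W$ supported over such sets $W$, and
$$\operatorname{Map}(Q[i],L')=\lim_W\operatorname{Map}(Q_W[i],\Gamma_{X_W}L').$$
Each term is discrete, since its source is in degree $i$ and its target is in degrees $\le i$. Hence so is the limit.

Finally, $V\mapsto\operatorname{Map}(K,(f|_V)_*L|_V)$ is a sheaf of spaces on $Y$ with discrete values. So it is a sheaf of sets. ∎

The next statement is a form of the principle that objects without negative Ext groups can be glued [BBD, §3.2].

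**Proposition 8.** *The ∞-category of $D(\Lambda)$-valued sheaves on $\mathrm{Sm}_S$ with $n$-perverse restrictions is equivalent to the ordinary category of the following data:*

* *an $n$-perverse $K_X\in\mathcal D(X)$ for each smooth $X$;*
* *for each $f:Y\to X$, a homotopy class $f^*:K_X\to f_*K_Y$.*

*These classes must respect identities and composition, and must induce isomorphisms $K_X|_Y\cong K_Y$ for étale $f$.*

*Proof.* Let $\mathcal A$ be the category of étale arrows $U\to X$ in $\mathrm{Sm}_S$ and commutative squares. The source functor has the fully faithful left adjoint $X\mapsto\mathrm{id}_X$. So presheaves on $\mathrm{Sm}_S$ are the same as presheaves on $\mathcal A$ that invert the maps $(U=U)\to(U\to X)$.

The target functor is a cartesian fibration. By the relative functor category construction [Lu, 3.2.2.12–13], presheaves on $\mathcal A$ are the sections of a fibration $\mathcal E\to\mathrm{Sm}_S^{op}$. Its objects are pairs $(X,K)$ with $K$ a presheaf on étale $X$-schemes, and
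$$\operatorname{Map}_{\mathcal E}((X,K),(Y,L))=\coprod_{f:Y\to X}\operatorname{Map}(K,f_*L).$$
By Lemma 7, the $n$-perverse pairs span an ordinary category. A section with values in it is therefore an ordinary functor. The inversion condition is the stated condition on étale maps. ∎

## 6. The functor $\mathbf H$

Fix an MW-module $M$. We construct the classes $f^*:C^n_X\to f_*C^n_Y$. By Lemma 7 we may work locally on $Y$.

**Immersions.** An immersion $i:Z\to X$ of smooth schemes is locally the zero scheme of a smooth map $(t_1,\dots,t_c):X\to\mathbb A^c_S$. Put
$$i^*=s_{t_c}\cdots s_{t_1}.$$
Two systems of equations at $z\in Z$ differ by an element of $GL_c(\mathcal O_{X,z})$. This group is generated by three kinds of moves:

* rescaling one equation by a unit;
* exchanging two adjacent equations;
* replacing $t_2$ by $t_2+at_1$.

The first two preserve the homotopy class, by Lemma 3(c,d). The third changes nothing, because $t_2$ is used only on $V(t_1)$. Hence the local classes glue.

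Concatenating equations shows that $i^*$ is functorial. Iterating Lemma 3(a,b) gives:

* **(α)** $i'^*g^*=g'^*i^*$, where $g$ is smooth and $i',g'$ are the base changes of $i,g$;
* **(β)** $i^*p^*=(pi)^*$ if $p$ and $pi$ are smooth.

**General maps.** We follow the usual argument [Fu, §6.6]. Factor $f:Y\to X$ as an immersion $i:Y\to P$ followed by a smooth map $p$, for example through the graph $\gamma_f:Y\to Y\times X$. Put $f^*=i^*p^*$.

If $f$ is an immersion, this agrees with the previous definition. To see it, write $i=f'e$, where $f':P\times_XY\to P$ is the base change of $f$ and $e$ is a section of $p':P\times_XY\to Y$. Then (α) and (β) give
$$i^*p^*=e^*f'^*p^*=e^*p'^*f^*=f^*.$$
Given two factorizations through $P$ and $P'$, apply this to $Y\to P\times_XP'\to P$ and to $Y\to P\times_XP'\to P'$. It follows that $f^*$ is independent of the factorization.

For $g:Z\to Y$, rule (α) gives
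$$g^*f^*=\gamma_g^*\,\mathrm{pr}_Y^*\,\gamma_f^*\,\mathrm{pr}_X^*=\gamma_g^*(1\times\gamma_f)^*\mathrm{pr}_X^*=(fg)^*,$$
using the factorization of $fg$ through $Z\times Y\times X$.

**The spectrum.** Proposition 8 now gives sheaves $C^n$ on $\mathrm{Sm}_S$. They are $\mathbb A^1$-invariant by Lemma 2.

The isomorphisms $\sigma$ commute with smooth pullbacks and with the $s_t$. So they commute with every $f^*$, locally and hence globally. By Proposition 8 they define bonding equivalences. We obtain
$$\mathbf HM=(C^n,\sigma)_n\in\mathcal T(S).$$
A morphism of MW-modules commutes with $g^*$, $s_t$ and $\sigma$. So the same proposition makes $\mathbf H$ an additive functor.

The complex $\Gamma_xC^n_X$ is concentrated in degree $\ell(x)+n$. Every field over $S$ is a residue field of an affine space over $S$. By (3), $\mathbf HM$ is therefore pure.

## 7. The two composites

Let $E$ be pure. The isomorphisms of Proposition 5 commute with smooth pullbacks and with restrictions to smooth principal divisors. Every map of smooth schemes is locally a composite of such maps. By Lemma 7 and Proposition 8, we get a natural isomorphism
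$$E\cong\mathbf H\mathcal RE.\tag{5}$$

For the other composite, we show that the full structure of an MW-module is determined by a small part of it.

**Lemma 9.** *Let $M,N$ be MW-modules and let $\theta_F:M(F)\to N(F)$ be graded $\Lambda$-linear maps. Suppose they commute with isomorphisms of fields, with all $\langle u\rangle$, with all residues, and with $r=\operatorname{res}_{dt}$ for the extensions $F\subset F(t)$. Then $\theta$ is a morphism of MW-modules.*

*Proof.* We have $\partial_0\langle t\rangle r=-\eta$, so $\theta$ commutes with $\eta$.

Put $D(u)=\theta[u]-[u]\theta$. Since $\eta[u]=\langle u\rangle-1$, we have $\eta D(u)=D(u)\eta=0$. So every $\langle a\rangle$ acts trivially on either side of $D(u)$, and $D(uv)=D(u)+D(v)$.

For $\rho\in M(F)$, the element $D(t)r\rho$ has no residue on $\mathbb A^1_F$. By (1) it equals $r\beta$ for some $\beta$. Apply the automorphism $t\mapsto ut$, with $u\in F^\times$, which multiplies $r$ by $\langle u\rangle$. This gives $D(ut)r\rho=D(t)r\rho$. Hence
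$$0=D(u)r\rho=\langle-1\rangle rD(u)\rho .$$
As $r$ is injective, $D(u)=0$. Thus $\theta$ is $K^{MW}$-linear.

Restriction to a simple extension $F[t]/(\pi)$ is $\partial_\pi[\pi]r$, by (R3d). Every finitely generated extension is a tower of simple ones, so $\theta$ commutes with all restrictions.

Finally, let $F'/F$ be finite. The pinched line $\mathcal O=F+tF'[t]_{(t)}$ is a trait with residue field $F$ and normalization $F'[t]_{(t)}$. By (R3b) and (R3d),
$$\operatorname{cor}_{F'/F}=\partial_{\mathcal O}\,[t]\,r .$$
So $\theta$ commutes with corestrictions. ∎

**Proposition 10.** *There is a natural isomorphism $M\cong\mathcal R\mathbf HM$.*

*Proof.* Put $N=\mathcal R\mathbf HM$. For each point $x$ of a smooth $X$, formula (3) gives an isomorphism
$$\theta_{X,x}:M(\kappa(x),\omega_X)\to N(\kappa(x),\omega_X).$$
These isomorphisms commute with residues, smooth pullbacks and $\sigma$. Indeed, on both sides these maps are induced on local cohomology by the boundary maps, pullbacks and bonding maps of $\mathbf HM$.

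For a unit $u$ near $x$, the automorphism $z\mapsto uz$ of $X\times\mathbb A^1$ acts at $(x,0)$ by $\langle u(x)\rangle$. So $\theta_{X,x}$ commutes with all $\langle u\rangle$. It therefore comes from an untwisted isomorphism $\theta_x:M(\kappa(x))\to N(\kappa(x))$. This is unchanged by isomorphisms of $(X,x)$, by shrinking $X$, and by passing to $(X\times\mathbb A^1,(x,0))$.

Let $x\in\mathbb A^a_S$ and $y\in\mathbb A^b_S$ have residue fields identified with $F$. Lift the coordinates of $y$ to functions on a neighbourhood $X$ of $x$. Translation by these functions is an automorphism of $X\times\mathbb A^b$ carrying $(x,0)$ to the $F$-point $(x,y)$. Hence $\theta_x=\theta_{(x,y)}$, and by symmetry $\theta_x=\theta_y$.

We get well-defined maps $\theta_F$, compatible with isomorphisms of fields. They commute with residues because every trait is a local ring of a locally closed subscheme of an affine space. They commute with $\operatorname{res}_{dt}$ because it is a component of the pullback along $\mathbb A^1\times X\to X$. Lemma 9 applies. ∎

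This proves part 1 of the Theorem. Together with (5), it identifies $\mathrm{MW}_S$ with the full subcategory of pure objects.

## 8. The pure objects form the heart

Let $\mathcal P_{\ge a}$, respectively $\mathcal P_{\le a}$, consist of the $E$ with $\mathcal R_pE=0$ for $p<a$, respectively $p>a$. We show that $\mathcal T_{\le0}=\mathcal P_{\le0}$ and $\mathcal T_{\ge0}=\mathcal P_{\ge0}$.

**Step 1: $\mathcal T_{\le0}=\mathcal P_{\le0}$.** By definition, $E\in\mathcal T_{\le0}$ means that every $B(X,q)$, for $q\in\mathbb Z$, lies in degrees $\le\delta(X)-q$. Passing to generic points gives $E\in\mathcal P_{\le0}$. The converse follows from (4).

For the next steps we use the standard t-structure. Its part $\mathcal T^{st}_{\ge e}$ is generated by the objects $\Sigma^\infty X_+\otimes T^{-n}[n+e]$ with $X$ smooth, so it is preserved by inverse images. An object lies in $\mathcal T^{st}_{\le e}$ exactly when every $E^n(X)$ lies in degrees $\le n+e$.

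If the stalks of every $E^n$ lie in degrees $\ge n+e$, then $E\in\mathcal T^{st}_{\ge e}$. This holds because $E=\operatorname{colim}_n\Sigma^\infty E^n\otimes T^{-n}$ and connective sheaves are generated under colimits by representables.

*Over a field the converse holds.* This is Morel's connectivity theorem, stated for $\mathrm{SH}$ in [Ho, Thm. 2.3]. It passes to $\mathcal T$, which is the category of modules in $\mathrm{SH}$ over the connective constant ring spectrum $\Lambda$.

**Step 2: $\mathcal T_{\ge0}\subset\mathcal P_{\ge0}$ over a field.** Let $S=\operatorname{Spec}k$ and $e=\delta(S)$.

An MW-module that vanishes on all the fields $k(t_1,\dots,t_d)$ is zero. To see this, induct on the number of algebraic generators over a purely transcendental subfield. By (1), $M(F(a))$ is a quotient of $M(F(t))$ for algebraic $a$, and $F(t)$ needs no more algebraic generators than $F$.

At the generic point $\xi$ of $\mathbb A^d_k$ we have $\Gamma_\xi E^n=E^n_\xi$ and $\ell(\xi)=e$. Apply (3) and the preceding observation to each $\mathcal R_pE$. This gives
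$$\mathcal T^{st}_{\ge e}\subset\mathcal P_{\ge0},\qquad\mathcal T^{st}_{\le e}\subset\mathcal P_{\le0}=\mathcal T_{\le0}.$$
Taking orthogonals in the second inclusion yields
$$\mathcal T_{\ge0}\subset\mathcal T^{st}_{\ge e}\subset\mathcal P_{\ge0}.\tag{6}$$

**Step 3: $\mathcal T_{\ge0}\subset\mathcal P_{\ge0}$ in general.** We induct on $\dim S$. Let $E\in\mathcal T_{\ge0}$ and $s\in S$. We must show that $\mathcal R_pE$ vanishes on fields over $s$ for $p<0$.

By base change for $p_!$, restriction to a subscheme or a localization of $S$ preserves $\mathcal T_{\ge0}$. By continuity [CD, §4.3], we may thus assume that $S$ is local with closed point $i:s\to S$. Let $j:U\to S$ be the complement and put $e=\delta(s)$. Then $\dim U<\dim S$, and $\delta\ge e+1$ on $U$.

Put $G=j_*j^*E$. Its fibre homology is zero over $s$ and equals that of $j^*E$ over $U$. By induction, $G\in\mathcal P_{\ge0}$.

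Apply Lemma 6(a) at points over $U$ and Lemma 6(b) at points over $s$. All stalks of $G^n$ then lie in degrees $\ge n+e+1$. So $G$, and hence $i^*G$, lies in $\mathcal T^{st}_{\ge e+1}$.

By (6), $i^*G\in\mathcal P_{\ge1}$ and $i^*E\in\mathcal P_{\ge0}$. The triangle
$$i^!E\to i^*E\to i^*G$$
gives $i^!E\in\mathcal P_{\ge0}$. Since $\mathcal R_p(i^!E)$ is the restriction of $\mathcal R_pE$ to fields over $s$, the claim follows.

**Step 4: $\mathcal P_{\ge0}\subset\mathcal T_{\ge0}$.** Let $E\in\mathcal P_{\ge0}$. By Step 3, the cofibre $\tau_{<0}E$ of $\tau_{\ge0}E\to E$ lies in $\mathcal P_{\ge0}$. By Step 1 it lies in $\mathcal P_{\le-1}$. All its fibre homology vanishes, so it is zero.

Hence the heart consists exactly of the pure objects. By §7, this proves part 2 of the Theorem. ∎

**Remark 11.** Excellence was used in two ways. Universal catenarity is needed to extend $\delta$ to $S$-schemes, as the statement presupposes. Finiteness of normalization was used in Lemma 1. Without it, valuations need not control the residues of singular traits, and one should include Lemma 1 in axiom (R3a). The modules $\mathcal RE$ satisfy this stronger axiom because smooth pullback preserves (4). With that reading, the proof applies unchanged to any universally catenary $S$.
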